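\documentclass[12pt,onecolumn,journal,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hy}{\hat{\bm{y}}}

\begin{document}

\title{A Short Proof of the Asymptotic FRESH Properization Theorem for Improper-Complex Second-Order Cyclostationary Random Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a short proof is given of the theorem of Yeo and Cho on the asymptotic frequency-shift (FRESH) properizer.
The theorem states that this operator turns a block of a second-order cyclostationary random process into an asymptotically proper vector whose frequency-domain covariance matrix asymptotically has diagonal blocks.
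Both conclusions are obtained from one inequality that holds at every block size: the total squared error is at most the total squared correlation between the samples inside the block and those outside it.
The inequality follows from a geometric sum, Parseval's identity, and a reordering of indexes.
No result on Toeplitz or circulant matrices is used.
The asymptotic optimality of the associated estimator and detector is then deduced from the same inequality.
\end{abstract}

\begin{IEEEkeywords}
Asymptotic equivalence, block processing, cyclostationarity, improper-complex random process, properization
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{complex-valued} random signal is called proper when it is uncorrelated with its complex conjugate \cite{Neeser}.
Many modulated signals lack this property and also have periodic second-order statistics.
Their optimal filtering involves conjugated and frequency-shifted copies of the observation \cite{Gardner,Schreier}.

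For the block processing of such second-order cyclostationary (SOCS) signals, Yeo and Cho \cite{Yeo} introduced the asymptotic frequency-shift (FRESH) properizer, an invertible pre-processor that needs to know only the cycle period.
Their main result \cite[Theorem~2]{Yeo} says that, for long blocks, its output is nearly proper and has a frequency-domain covariance matrix with nearly diagonal blocks.

The proof in \cite{Yeo}, which is the only one known to us, takes its analytic step from \cite{Yoo}.
As described in \cite{Yeo}, that step rests on the asymptotic equivalence of block Toeplitz and block circulant matrices and on the form that the latter take under the discrete Fourier transform (DFT).
It is applied to the four blocks of the augmented covariance matrix and again, with an anti-diagonal mask, to the four blocks of the augmented complementary covariance matrix.
The blocks are reassembled by a further lemma of \cite{Yoo}.
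The two resulting equivalences are then carried through the properizer by sum and product rules \cite{Gray} and by two Hadamard-product computations.

In this paper, that chain is replaced by two elementary lemmas.
The first takes the place of all the Toeplitz theory.
If the double sum that defines an unwanted spectral correlation is extended from a square to a parallelogram, it becomes exactly zero, and the added terms are orthogonal.
The second shows that the errors in the covariance and the complementary covariance matrices of the output are parts of a single matrix, so that one estimate settles both.
The proof quotes no outside result, gives a finite-length bound with the best constant, and covers every process for which the conclusion of the theorem is true.

Both lemmas have antecedents.
For stationary processes with square-summable covariances, the asymptotic decorrelation of DFT coefficients is due to Pearl \cite{Pearl}.
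In matrix language, our parallelogram is a form of the wrap-around of a Toeplitz matrix found in \cite{Gray,Chan,Zhu}; here no approximating matrix has to be constructed, diagonalized, or bounded in norm.
For cyclostationary processes of finite memory, it is noted in \cite[Proposition~18]{Thornton} that the wrap-around changes only the corners of the covariance matrix.
The view of the properizer as a selection of entries is due to Yeo and Cho, who also use a permutation like ours in the proofs of \cite[Theorems~3 and~4]{Yeo}.
Here the permutation is moved ahead of the main theorem, which removes the separate treatment of the complementary covariance.

Section~II contains the boundary inequality, and Section~III contains the permutation and the theorem.
Sections~IV and~V, which are not needed for the theorem, treat estimation and detection.
Section~VI concludes the paper.

As for notation, $\E\{\cdot\}$ is the expectation, and $^*$, $^\cT$, and $^\cH$ mark the conjugate, the transpose, and the conjugate transpose.
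We write $\odot$ and $\otimes$ for the Hadamard and the Kronecker products, and $\bm{1}_n$, $\bm{I}_n$, and $\bm{O}_n$ for the all-one, the identity, and the zero matrices of order $n$.
The norm $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm.
The cycle period $M$ is fixed, $N$ runs through the positive even integers, and
\[
K\triangleq MN,\qquad L\triangleq N/2,\qquad \cI\triangleq\{1,\dots,K\}.
\]

\section{Spectral Correlation of a Finite Block}

In this section, the signal model is fixed, and the unwanted spectral correlations of a block are bounded by the correlations across its boundary.

\subsection{SOCS Random Processes and the Centered DFT}

\begin{definition}
A zero-mean, finite-power, complex-valued process $(X[n])_{n\in\mathbb{Z}}$ is SOCS with cycle period $M$ if
$r[n,m]\triangleq\E\{X[n]X[m]^*\}$ and $\tilde r[n,m]\triangleq\E\{X[n]X[m]\}$
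are unchanged when $M$ is added to both $n$ and $m$.
Its boundary correlation is
\begin{equation}
\Lambda_K\triangleq\sum_{n\in\cI}\sum_{m\notin\cI}\rho[n,m],
\qquad\text{where }\rho[n,m]\triangleq|r[n,m]|^2+|\tilde r[n,m]|^2 .
\end{equation}
\end{definition}

The time origin is placed so that the observed block is $\bm{x}=(X[1],\dots,X[K])^\cT$.
A nonzero mean can be subtracted without changing any covariance matrix in Section~III.

\begin{definition}
With $c\triangleq(K+1)/2$ and $\omega_k\triangleq2\pi(k-c)/K$, the centered DFT matrix $\bm{W}$ is the unitary matrix with entries
$[\bm{W}]_{k,n}\triangleq K^{-1/2}e^{-{\rm j}\omega_k(n-c)}$ for $k,n\in\cI$.
\end{definition}

\subsection{Boundary Inequality}

The next lemma requires periodicity only.

\begin{lemma}\label{lem:boundary}
Let $a:\mathbb{Z}^2\to\mathbb{C}$ satisfy $a[n+M,m+M]=a[n,m]$, and let $\bm{A}=(a[n,m])_{n,m\in\cI}$.
Then
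\begin{equation}\label{eq:boundary}
\sum_{k\not\equiv l\ ({\rm mod}\ N)}\big|[\bm{W}\bm{A}\bm{W}^\cH]_{k,l}\big|^2
\le\sum_{n\in\cI}\sum_{m\notin\cI}|a[n,m]|^2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $n,m\in\mathbb{Z}$, put $\phi_{n,m}(k,l)\triangleq K^{-1}e^{-{\rm j}\omega_k(n-c)+{\rm j}\omega_l(m-c)}$, so that
\[
[\bm{W}\bm{A}\bm{W}^\cH]_{k,l}=\sum_{n,m\in\cI}a[n,m]\,\phi_{n,m}(k,l).
\]
Let $k\not\equiv l\pmod N$, and fix a lag $d$.
Adding $M$ to $n$ multiplies $a[n,n+d]\,\phi_{n,n+d}(k,l)$ by $e^{{\rm j}2\pi(l-k)/N}$, an $N$th root of unity other than $1$.
Hence these terms sum to zero over $n\in\cI$.
Summing over $|d|<K$ and separating the terms with $n+d\in\cI$, we obtain
\begin{equation}\label{eq:outside}
[\bm{W}\bm{A}\bm{W}^\cH]_{k,l}
=-\sum_{n\in\cI}\ \sum_{m\notin\cI,\ |m-n|<K}a[n,m]\,\phi_{n,m}(k,l).
\end{equation}
In the inner sum, $m$ runs through $n+1-K,\dots,0$ and $K+1,\dots,K+n-1$, and these integers are distinct modulo $K$.
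So the exponentials $\phi_{n,m}$ in (\ref{eq:outside}) are orthonormal on $\cI\times\cI$.
By Parseval's identity, the squared magnitude of the right side of (\ref{eq:outside}), summed over \emph{all} $(k,l)\in\cI\times\cI$, is at most the right side of (\ref{eq:boundary}).
\end{IEEEproof}

\section{Asymptotic FRESH Properizer}

In this section, the properizer is written as a permutation, and the theorem is read off from Lemma~\ref{lem:boundary}.

\subsection{Properizer as a Permutation}

\begin{definition}[\cite{Yeo}]
Let $\bm{G}\triangleq\bm{I}_M\otimes{\rm diag}(\bm{O}_L,\bm{I}_L)$, and let $\bm{S}$ be the circular shift given by $[\bm{S}\bm{v}]_i=v_{i+L}$, with indexes modulo $K$.
The asymptotic FRESH properizer is the map
\begin{equation}
\bm{y}=\bm{f}(\bm{x})\triangleq\bm{W}^\cH(\bm{G}\bm{W}\bm{x}+\bm{S}\bm{G}\bm{W}\bm{x}^*).
\end{equation}
\end{definition}

The frequency-domain output is thus $\hy\triangleq\bm{W}\bm{y}=\bar{\bm{G}}\bm{u}(\bm{x})$, where
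\[
\bar{\bm{G}}\triangleq\begin{bmatrix}\bm{G}&\bm{S}\bm{G}\end{bmatrix}
\qquad\text{and}\qquad
\bm{u}(\bm{x})\triangleq\begin{bmatrix}\bm{W}\bm{x}\\ \bm{W}\bm{x}^*\end{bmatrix}.
\]
Note that a mask $\bm{1}_{2M}\otimes\bm{I}_n$ has ones exactly where the row and the column indexes agree modulo $n$.

\begin{lemma}\label{lem:perm}
There is a permutation matrix $\bm{\Pi}$, whose first $K$ rows form $\bar{\bm{G}}$, such that
\begin{equation}\label{eq:perm}
\bm{\Pi}\bm{u}(\bm{x})=\begin{bmatrix}\hy\\ \hy^*\end{bmatrix}
\ \ \forall\bm{x}\in\mathbb{C}^K
\qquad\text{and}\qquad
\bm{\Pi}(\bm{1}_{2M}\otimes\bm{I}_N)\bm{\Pi}^\cT=\bm{I}_2\otimes(\bm{1}_{2M}\otimes\bm{I}_L).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Call an index in $\{1,\dots,2K\}$ low if it is congruent modulo $N$ to one of $1,\dots,L$, and high otherwise.
Row $i$ of $\bar{\bm{G}}$ selects the entry $s(i)$, where $s(i)=i$ for high $i$ and $s(i)=K+i+L$ for low $i$.
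Thus $s(1),\dots,s(K)$ list the high indexes, and $s(i)\equiv s(l)\pmod N$ if and only if $i\equiv l\pmod L$.

The reflection $s'\triangleq2K+1-s$ exchanges high and low indexes and preserves congruence modulo $N$.
Since $\omega_{K+1-k}=-\omega_k$, the entries of $\bm{u}(\bm{x})$ satisfy $u_{s'}=u_s^*$.
No high index is congruent to a low one, so the ordering $s(1),\dots,s(K),s(1)',\dots,s(K)'$ gives (\ref{eq:perm}).
\end{IEEEproof}

In particular, $\bm{f}$ is a real-linear isometry of $\mathbb{C}^K$ and is therefore invertible.

\subsection{Second-Order Properties of the Output}

For a zero-mean random vector $\bm{v}$, write $\bm{R}_{\bm{v}}\triangleq\E\{\bm{v}\bm{v}^\cH\}$ and $\tilde{\bm{R}}_{\bm{v}}\triangleq\E\{\bm{v}\bm{v}^\cT\}$.
Let
\begin{equation}
\bm{\Gamma}\triangleq\bm{R}_{\bm{u}(\bm{x})},\qquad
\bm{\Omega}\triangleq\bm{\Gamma}\odot(\bm{1}_{2M}\otimes\bm{I}_N),\qquad
\bm{\Sigma}\triangleq\bm{R}_{\hy}\odot(\bm{1}_{2M}\otimes\bm{I}_L).
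\end{equation}
The matrices $\bm{\Omega}$ and $\bm{\Sigma}$ are those of \cite{Yeo}.

\begin{definition}[\cite{Gray}]\label{def:equiv}
For two sequences of $K$-by-$K$ matrices, $\bm{A}_K\sim\bm{B}_K$ means that $\|\bm{A}_K\|$ and $\|\bm{B}_K\|$ are bounded and that $\|\bm{A}_K-\bm{B}_K\|_F^2=o(K)$.
\end{definition}

The following statement contains \cite[Theorem~2]{Yeo}.

\begin{theorem}\label{thm:main}
Let $\bm{x}$ consist of $K=MN$ consecutive samples of an SOCS process with cycle period $M$, and let $\bm{y}=\bm{f}(\bm{x})$.
For every even $N$, we have $\bm{\Sigma}=\bar{\bm{G}}\bm{\Omega}\bar{\bm{G}}^\cH$ and
\begin{equation}\label{eq:main}
\|\bm{R}_{\bm{y}}-\bm{W}^\cH\bm{\Sigma}\bm{W}\|_F^2+\|\tilde{\bm{R}}_{\bm{y}}\|_F^2
=\tfrac12\|\bm{\Gamma}-\bm{\Omega}\|_F^2\le\Lambda_K .
\end{equation}
Moreover, the equivalences
\begin{equation}\label{eq:equiv}
\bm{R}_{\bm{y}}\sim\bm{W}^\cH\bm{\Sigma}\bm{W}
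\qquad\text{and}\qquad
\tilde{\bm{R}}_{\bm{y}}\sim\bm{O}_K
\end{equation}
both hold if and only if $B\triangleq\sup_N\|\bm{R}_{\bm{x}}\|$ is finite, and in that case $\Lambda_K=o(K)$.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:perm},
\begin{equation}\label{eq:blocks}
\bm{\Pi}\bm{\Gamma}\bm{\Pi}^\cT=
\begin{bmatrix}\bm{R}_{\hy}&\tilde{\bm{R}}_{\hy}\\ \tilde{\bm{R}}_{\hy}^*&\bm{R}_{\hy}^*\end{bmatrix}
\qquad\text{and}\qquad
\bm{\Pi}\bm{\Omega}\bm{\Pi}^\cT=
\begin{bmatrix}\bm{\Sigma}&\bm{O}_K\\ \bm{O}_K&\bm{\Sigma}^*\end{bmatrix}.
\end{equation}
This gives $\bm{\Sigma}=\bar{\bm{G}}\bm{\Omega}\bar{\bm{G}}^\cH$ and, because $\bm{W}$ is unitary, the equality in (\ref{eq:main}).
The four $K$-by-$K$ blocks of $\bm{\Gamma}$ are the matrices $\bm{W}\bm{A}\bm{W}^\cH$ with $a=r$, $\tilde r$, $\tilde r^*$, and $r^*$, so Lemma~\ref{lem:boundary} gives the inequality in (\ref{eq:main}).

We next check the norms.
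By $|\alpha+\beta|^2\le2|\alpha|^2+2|\beta|^2$, the norm of a covariance matrix with two diagonal blocks is at most twice the larger of their norms.
Hence $\|\bm{R}_{\bm{x}}\|\le\|\bm{\Gamma}\|\le2\|\bm{R}_{\bm{y}}\|$, and (\ref{eq:equiv}) forces $B<\infty$.
Conversely, let $B<\infty$, so that $\|\bm{\Gamma}\|\le2B$.
Up to reordering, $\bm{R}_{\hy}$ and $\tilde{\bm{R}}_{\hy}$ are submatrices of $\bm{\Gamma}$, and $\bm{\Sigma}$ is a direct sum of submatrices of $\bm{\Gamma}$.
All three therefore have norm at most $2B$.

It remains to show that $\Lambda_K=o(K)$.
The covariance matrix of $(\bm{x}^\cT,\bm{x}^\cH)^\cT$ has norm $\|\bm{\Gamma}\|$, so its $n$th row satisfies $\sum_{m\in\cI}\rho[n,m]\le4B^2$ for $n\in\cI$.
A shift by a multiple of $M$ moves any finite set of integers into a sufficiently long block, and hence $\sum_{m\in\mathbb{Z}}\rho[n,m]\le4B^2$ for all $n$.
Thus $t(h)\triangleq\max_n\sum_{|m-n|\ge h}\rho[n,m]$, a maximum of $M$ tails of convergent series, tends to zero as $h\to\infty$.
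Treating $m\le0$ and $m>K$ separately, we obtain
\begin{equation}\label{eq:cesaro}
\frac{\Lambda_K}{K}\le\frac1K\sum_{n=1}^K\big(t(n)+t(K+1-n)\big)=\frac2K\sum_{h=1}^Kt(h)\longrightarrow0 .
\end{equation}
Together with (\ref{eq:main}), this proves (\ref{eq:equiv}).
\end{IEEEproof}

Note that the condition $B<\infty$ is left implicit in \cite{Yeo}, where the correlation sequences are Fourier transformed as absolutely summable sequences.
It holds in that setting, because $\|\bm{R}_{\bm{x}}\|\le\max_n\sum_m|r[n,m]|$.
It cannot be omitted: if all $X[n]$ equal one random variable of unit variance, then $\|\bm{R}_{\bm{x}}\|=K$ and (\ref{eq:equiv}) fails.
Since $B$ and $t(h)$ do not depend on the time origin, the first sample of the block may also vary with $N$.

Note also that the constant in (\ref{eq:main}) is the best possible.
Take $M=1$, $N=2$, and $X[n]=Z[n]+Z[n-1]$, where $Z[n]$ is real white noise of unit variance.
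Then $\bm{\Sigma}=\bm{R}_{\hy}$, $\tilde{\bm{R}}_{\hy}=\bm{1}_2$, and $\Lambda_2=4$, so equality holds.

\section{Application to Signal Estimation}

In this section, \cite[Theorem~3]{Yeo} is recovered with an explicit bound.
Let $\bm{z}=\bm{x}+\bm{v}$ be observed, where $\bm{v}$ is zero-mean proper white noise of variance $\sigma^2>0$ that is uncorrelated with $\bm{x}$ and $\bm{x}^*$.
With $\hat{\bm{s}}\triangleq\bm{W}\bm{f}(\bm{z})$, the estimator of \cite{Yeo} is
\[
\bm{x}_p\triangleq\bm{f}^{-1}\big(\bm{W}^\cH\bm{\Sigma}(\bm{\Sigma}+\sigma^2\bm{I}_K)^{-1}\hat{\bm{s}}\big).
\]
Let $\varepsilon_p\triangleq\E\{\|\bm{x}-\bm{x}_p\|^2\}/K$, and let $\varepsilon_{\rm opt}$ be the least such error among all estimators of the form $\bm{F}_1\bm{z}+\bm{F}_2\bm{z}^*$.

Put $\bm{q}\triangleq\bm{u}(\bm{z})$, $\bm{C}\triangleq\bm{\Gamma}+\sigma^2\bm{I}_{2K}$, $\bm{D}\triangleq\bm{\Omega}+\sigma^2\bm{I}_{2K}$, and
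\begin{equation}\label{eq:Q}
\bm{Q}\triangleq\bm{D}^{-1}-\bm{C}^{-1}=\bm{D}^{-1}(\bm{\Gamma}-\bm{\Omega})\bm{C}^{-1}.
\end{equation}
Up to reordering, $\bm{\Omega}$ is a direct sum of principal submatrices of $\bm{\Gamma}$, so it is positive semidefinite.
Hence $\|\bm{C}^{-1}\|$ and $\|\bm{D}^{-1}\|$ are at most $\sigma^{-2}$.

\begin{corollary}
For every even $N$, we have $0\le\varepsilon_p-\varepsilon_{\rm opt}\le\Lambda_K/(\sigma^2K)$.
In particular, $\varepsilon_p-\varepsilon_{\rm opt}\to0$ if $B<\infty$.
\end{corollary}

\begin{IEEEproof}
The optimal estimator corresponds to the best linear estimate of $\bm{u}(\bm{x})$ from $\bm{q}$, which is $\bm{\Gamma}\bm{C}^{-1}\bm{q}$.
By (\ref{eq:perm}) and (\ref{eq:blocks}), $\bm{u}(\bm{x}_p)=\bm{\Omega}\bm{D}^{-1}\bm{q}$.
These two vectors differ by $\sigma^2\bm{Q}\bm{q}$.
The map $\bm{u}$ doubles squared norms and $\bm{R}_{\bm{q}}=\bm{C}$, so the orthogonality principle, (\ref{eq:Q}), and (\ref{eq:main}) give
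\[
\varepsilon_p-\varepsilon_{\rm opt}
=\frac{\sigma^4}{2K}\|\bm{Q}\bm{C}^{1/2}\|_F^2
\le\frac{\|\bm{\Gamma}-\bm{\Omega}\|_F^2}{2\sigma^2K}
\le\frac{\Lambda_K}{\sigma^2K},
\]
as claimed.
\end{IEEEproof}

\section{Application to Signal Presence Detection}

In this section, \cite[Theorem~4]{Yeo} is recovered.
The notation of Section~IV is kept, $\bm{x}$ and $\bm{v}$ are now independent and Gaussian, and the hypotheses are $\bm{z}=\bm{v}$ and $\bm{z}=\bm{x}+\bm{v}$.
The likelihood ratio statistic and the low-complexity statistic of \cite{Yeo} are
\[
T_{\rm LRT}=\frac{\bm{q}^\cH(\sigma^{-2}\bm{I}_{2K}-\bm{C}^{-1})\bm{q}}{2K}
\quad\text{and}\quad
T_p=\frac{\hat{\bm{s}}^\cH\big(\sigma^{-2}\bm{I}_K-(\bm{\Sigma}+\sigma^2\bm{I}_K)^{-1}\big)\hat{\bm{s}}}{K}.
\]

\begin{corollary}
If $B<\infty$, then $T_{\rm LRT}-T_p\to0$ with probability one under either hypothesis.
\end{corollary}

\begin{IEEEproof}
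By (\ref{eq:perm}) and (\ref{eq:blocks}), $T_{\rm LRT}-T_p=\bm{q}^\cH\bm{Q}\bm{q}/(2K)$.
The vector $\bm{q}$ is a unitary image of the real Gaussian vector $\sqrt2\,({\rm Re}\,\bm{z}^\cT,{\rm Im}\,\bm{z}^\cT)^\cT$, whose covariance matrix has norm at most $2B+\sigma^2$ under either hypothesis.
After whitening and diagonalization, $\bm{q}^\cH\bm{Q}\bm{q}=\sum_{i=1}^{2K}\mu_ig_i^2$, where the $g_i$ are independent real standard Gaussian variables, the $\mu_i$ are real, and
\[
\sum_i\mu_i^2\le(2B+\sigma^2)^2\|\bm{Q}\|_F^2\le2(2B+\sigma^2)^2\sigma^{-8}\Lambda_K=o(K).
\]
By the Cauchy--Schwarz inequality, the mean $\sum_i\mu_i/(2K)$ of $T_{\rm LRT}-T_p$ tends to zero.
Since $g_i^2-1$ has second moment $2$ and fourth moment $60$, the fourth central moment of $T_{\rm LRT}-T_p$ is at most $60(\sum_i\mu_i^2)^2/(2K)^4=o(K^{-2})$.
This is summable over $N$, so Markov's inequality and the Borel--Cantelli lemma complete the proof.
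\end{IEEEproof}

\section{Conclusions}

In this paper, both second-order properties of the asymptotic FRESH properizer have been derived from a single finite-length inequality.
The residual impropriety and the unwanted spectral correlation of the output are together bounded by the correlation across the boundary of the block.
This boundary term is negligible per sample whenever the input covariance matrices are bounded in norm, and it also controls the loss of the associated estimator and detector.

\end{document}
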